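\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Determinants of twisted Eisenstein series]{Determinants of twisted
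Eisenstein series as Hecke eigenforms: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gezmi\c{s} and \"{U}lkem showed that a determinant of twisted Eisenstein series
specializes to an infinite family of cuspidal Drinfeld--Hecke eigenforms in any
rank. We give a short proof of their theorem. The Hecke equation follows from
counting the hyperplanes through $r-1$ vectors in an $r$-dimensional space over
a finite field, and the explicit formula for the eigenforms follows from a power
sum over torsion points. The proof needs no theory of vectorial modular forms,
no computation of $u$-expansions and no induction on the rank.
\end{abstract}
\maketitle

\section{Introduction}

Write $A=\FF_q[\theta]$ and $K_\infty=\FF_q(\!(1/\theta)\!)$, and let
$\CC_\infty$ be the completed algebraic closure of $K_\infty$, with
$|\theta|=q$. For $a\in A$, the polynomial $a(t)\in\FF_q[t]$ is obtained by
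replacing $\theta$ with a new variable $t$. \textit{The Tate algebra} $\TT$
consists of the power series $g=\sum c_nt^n$ over $\CC_\infty$ with $c_n\to0$;
it is complete for the norm $\|g\|=\max|c_n|$. The $k$-th \textit{twist} of $g$
is $g^{(k)}:=\sum c_n^{q^k}t^n$, and vectors are twisted entry by entry. We call
$g$ \textit{entire} if it converges on all of $\CC_\infty$. In that case so does
$g^{(k)}$, and
\begin{equation}\label{E:twist}
g^{(k)}(x^{q^k})=g(x)^{q^k},\qquad x\in\CC_\infty.
\end{equation}
Fix $r\geq2$. We view \textit{the Drinfeld upper half plane} $\Omega^r$ as the
set of columns $\zz=(z_1,\dots,z_r)^{\tr}\in\CC_\infty^r$ with
$K_\infty$-linearly independent entries and $z_r=1$. Elements of $A^r$ are
written as rows.

The study of Hecke operators on Drinfeld modular forms began in rank two with
Goss \cite{Gos80} and Gekeler \cite{Gek88}. Petrov \cite{Pet13} found infinite
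families of cuspidal eigenforms in that rank, and Pellarin and Perkins
\cite{PP18} obtained some of them by specializing the vectorial modular forms of
\cite{Pel12}. In higher rank, Eisenstein series are eigenforms by the work of
Basson, Breuer and Pink \cite{BBP}. Basson \cite{Bas23} and Gekeler \cite{Gek25}
treated the coefficient forms, and the latter also the $h$-function.

This note concerns the family constructed by Gezmi\c{s} and \"{U}lkem
\cite{GU25}. It is built from \textit{the twisted Eisenstein series} (see
\cite{Pel12} for $r=2$ and \cite{Per14} for general $r$)
\[
\cE^{[i]}_{q^j}(\zz,t):=\sum_{0\neq\ba=(a_1,\dots,a_r)\in A^r}
\frac{a_i(t)}{(\ba\zz)^{q^j}}\in\TT,\qquad 1\leq i\leq r,\quad j\geq0,
\]
by forming the determinant
\[
\cH_r(\zz,t):=\det\Bigl(\cE^{[i]}_{q^j}(\zz,t)\Bigr)_{0\leq j\leq r-2,\
1\leq i\leq r-1}.
\]
The terms of these series tend to zero in $\TT$, so the series may be regrouped
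and multiplied freely. Fix $\xi\in\CC_\infty$ with $\xi^{q-1}=-\theta$ and put
\[
\tpi:=\theta\xi\prod_{i\geq1}\bigl(1-\theta^{1-q^i}\bigr)^{-1},\qquad
D_m:=\prod_{i=0}^{m-1}\bigl(\theta^{q^m}-\theta^{q^i}\bigr),\qquad
w:=1+q+\dots+q^{r-2}.
\]
The exponential coefficients $\alpha_m$, Gekeler's function $h_r$ and the Hecke
operators $T_{\pp,r}$ are recalled in \S2, with the normalizations of
\cite{GU25}. We prove the following theorem, whose two parts appear below as
Corollary \ref{C:values} and Corollary \ref{C:Hecke}.

\begin{theorem}[{Gezmi\c{s}--\"{U}lkem \cite{GU25}}]\label{T:main}
Let $n\geq r-1$ and $m:=n-(r-1)$.
\begin{itemize}
\item[(i)] For every $\zz\in\Omega^r$ the series $\cH_r(\zz,t)$ is entire in
$t$, and
\[
\cH_r(\zz,\theta^{q^n})
=\tpi^{\frac{q^r-1}{q-1}-q^n}D_m^{q^{r-1}}h_r(\zz)\alpha_m(\zz)^{q^{r-1}}.
\]
For $n=r-1$ this reads $\cH_r(\zz,\theta^{q^{r-1}})=\tpi^{w}h_r(\zz)$. The
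function $f_n:=\cH_r(\cdot,\theta^{q^n})$ is a non-zero Drinfeld cusp form for
$\GL_r(A)$ of weight $w+q^n$ and type $1$.
\item[(ii)] The form $f_n$ is a Hecke eigenform: $T_{\pp,r}(f_n)=\pp^wf_n$ for
every monic irreducible $\pp\in A$.
\end{itemize}
\end{theorem}

The proof of (ii) in \cite{GU25} develops vectorial modular forms of arbitrary
rank. It establishes a structure theorem for them, shows that Hecke operators
preserve their growth at infinity, and then finds the eigenvalue from
$u$-expansions by induction on $r$, starting from \cite{PP18}. Our strategy is
instead to expand $\cH_r$ as one sum over $(r-1)$-tuples of lattice vectors. The
Hecke operator weights each tuple by the number of sublattices of index $\pp$
that contain it. This is the number of points of a non-empty projective space
over $A/\pp A$, so it equals $1$ in $\CC_\infty$. This argument, given in \S4,
uses only the definition of $\cH_r$.

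Part (i) is deduced in \cite{GU25} from two results of Chen and Gezmi\c{s}: a
matrix identity \cite[Lem.~5.16]{CG22} and a determinant formula
\cite[Prop.~3.4]{CG21}. In \S3 we keep the idea of pairing Eisenstein series
with Anderson generating functions, but assume neither result. One power sum
gives all that we need of the first, and the second then takes a few lines. We
quote only the basic properties of lattice exponentials and additive
polynomials, Moore's determinant formula, and the fact that $\alpha_m$ is a
modular form and $h_r$ a cusp form.

\begin{remark}
Counting sublattices is the classical way to see that a single Eisenstein series
is an eigenform \cite[Ch.~VII, \S5]{Ser73}; for the Drinfeld setting, compare
\cite[\S14]{BBP} and the lattice correspondences of \cite{Gek25}. Our point is
that in positive characteristic the count works for $r-1$ vectors at once. The
statement of Lemma \ref{L:pairing} is known: it is part of
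\cite[Lem.~5.16]{CG22}, and versions of it are in \cite[Thm.~3.2]{CG21} and
\cite{Fer23}. Sums over torsion points also appear in the treatment of
Pellarin's rank one identity in \cite{HYY26}. The difference equation in the
proof of Theorem \ref{T:H} is a standard device; see \cite[\S4.2]{Pel08} and
\cite[\S3]{Per14}.
\end{remark}

\begin{remark}
We have $D_0=1$ and $D_m=(\theta^{q^m}-\theta)D_{m-1}^q$. In \cite{GU25} this
recursion appears without the last exponent $q$. That is a misprint: the $D_m$
are used there as the denominators of the Carlitz exponential, and these are the
elements defined above.
\end{remark}

\section{Preliminaries}

This section fixes notation and collects standard material, for which
\cite{Goss,Pel08,BBP} are general references.

\subsection{Drinfeld modules and Anderson generating functions}
Fix $\zz\in\Omega^r$ and let $\Lambda:=A^r\zz$. \textit{The exponential
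function}
\[
e(x):=x\prod_{0\neq\lambda\in\Lambda}\Bigl(1-\frac{x}{\lambda}\Bigr)
=\sum_{m\geq0}\alpha_m(\zz)x^{q^m},\qquad\alpha_0=1,
\]
is entire and $\FF_q$-linear with kernel $\Lambda$. By \cite[Ch.~4]{Goss}, it
satisfies
\begin{align}
\frac{1}{e(x)}&=\sum_{\lambda\in\Lambda}\frac{1}{x+\lambda}
\qquad(x\notin\Lambda),\label{E:recip}\\
e(\theta x)&=\theta e(x)+g_1e(x)^q+\dots+g_re(x)^{q^r},\label{E:func}
\end{align}
where $g_1,\dots,g_r\in\CC_\infty$ are the coefficients of the Drinfeld module
attached to $\Lambda$, and $g_r\neq0$.

\textit{The Anderson generating function} of $\lambda\in\Lambda$ is
\begin{equation}\label{E:agf}
s_\lambda:=\sum_{n\geq0}e\Bigl(\frac{\lambda}{\theta^{n+1}}\Bigr)t^n
=\sum_{m\geq0}\frac{\alpha_m(\zz)\lambda^{q^m}}{\theta^{q^m}-t}\in\TT.
\end{equation}
To pass between the two expressions, expand $e$ and sum the geometric series.
The first expression shows that $s_\lambda$ is $\FF_q$-linear in $\lambda$ and
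that $s_{\theta\lambda}=e(\lambda)+ts_\lambda=ts_\lambda$. Hence the column
$\bs:=(s_{z_1},\dots,s_{z_r})^{\tr}$ satisfies
\begin{equation}\label{E:linear}
s_{\ba\zz}=\ba(t)\,\bs,\qquad\ba\in A^r,
\end{equation}
and applying \eqref{E:func} to each coefficient of $s_{\theta z_i}=ts_{z_i}$
gives
\begin{equation}\label{E:diff}
(t-\theta)\bs=g_1\bs^{(1)}+\dots+g_r\bs^{(r)}.
\end{equation}

\textit{The Anderson--Thakur function} is
$\omega:=\xi\prod_{i\geq0}(1-t/\theta^{q^i})^{-1}\in\TT^\times$. The product
shows that $\omega^{(1)}=(t-\theta)\omega$, and therefore
\begin{equation}\label{E:omega}
\omega^{(m)}=P_m\,\omega,\qquad\text{where }
P_m:=\prod_{i=0}^{m-1}\bigl(t-\theta^{q^i}\bigr).
\end{equation}

\begin{lemma}\label{L:ratio}
The series $s_{z_r}/\omega$ is entire, and its value at $t=\theta^{q^m}$ is
$\tpi^{-q^m}D_m\alpha_m(\zz)$.
\end{lemma}

\begin{proof}
Recall that $z_r=1$. By \eqref{E:agf}, $s_{z_r}$ is meromorphic on $\CC_\infty$.
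Its only possible poles are simple ones at the points $\theta^{q^m}$, with
residues $-\alpha_m(\zz)$. The entire function $1/\omega$ has a simple zero at
each of these points, so $s_{z_r}/\omega$ is entire. Comparing the products for
$\omega$ and $\tpi$, we see that $\omega^{(m)}$ has residue $-\tpi^{q^m}$ at
$\theta^{q^m}$. Since $P_m(\theta^{q^m})=D_m$, the residue of $\omega$ there is
$-\tpi^{q^m}/D_m$ by \eqref{E:omega}. The value of $s_{z_r}/\omega$ is the
quotient of the residues of $s_{z_r}$ and $\omega$.
\end{proof}

\subsection{Drinfeld modular forms}
For $\gamma\in\GL_r(K_\infty)$, let $j(\gamma;\zz)$ be the last entry of the
column $\gamma\zz$, and put
$\gamma\cdot\zz:=\gamma\zz/j(\gamma;\zz)\in\Omega^r$. \textit{A Drinfeld modular
form of weight $k$ and type $l$} is a rigid analytic function $f$ on $\Omega^r$
such that
\[
f(\gamma\cdot\zz)=j(\gamma;\zz)^k\det(\gamma)^{-l}f(\zz),\qquad
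\gamma\in\GL_r(A),
\]
and whose expansion in the parameter $u$ at infinity has no negative powers. It
is \textit{a cusp form} if the constant term vanishes too. Thus the product of a
cusp form and a modular form is a cusp form, and weights and types add. We need
two examples.

\begin{example}\label{Ex:alpha}
The function $\alpha_m$ is a modular form of weight $q^m-1$ and type $0$
\cite[Prop.~15.3]{BBP}. To see that it is not identically zero, choose $\eta$
with $\eta^r=\theta$ and take $\zz=(\eta^{r-1},\dots,\eta,1)^{\tr}\in\Omega^r$.
Then $\Lambda=\FF_q[\eta]$ has rank one over $\FF_q[\eta]$, so \eqref{E:func}
for that ring reads $e(\eta x)=\eta e(x)+g\,e(x)^q$ with $g\neq0$. Hence
$(\eta^{q^m}-\eta)\alpha_m(\zz)=g\,\alpha_{m-1}(\zz)^q$ for $m\geq1$, and no
$\alpha_m(\zz)$ vanishes.
\end{example}

\begin{example}\label{Ex:h}
Let $\nu$ run over the non-zero rows in $\FF_q^r$ whose last non-zero entry is
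$1$. \textit{Gekeler's $h$-function}
\[
h_r(\zz):=\tpi^{-\frac{q^r-1}{q-1}}\,\xi\,
\prod_{\nu}\ \sum_{\lambda\in\Lambda}\frac{1}{\nu\zz/\theta+\lambda}
\]
is a cusp form of weight $(q^r-1)/(q-1)$ and type $1$ (\cite[Thm.~3.8]{Gek17};
see also \cite[\S1]{Gek25}). By \eqref{E:recip}, the inner sum is the reciprocal
of $\sum_i\nu_ie(z_i/\theta)$. Moore's formula
$\det(x_i^{q^{j-1}})_{1\leq i,j\leq r}=\prod_\nu\sum_i\nu_ix_i$
\cite[\S1.3]{Goss} therefore turns the definition into
\begin{equation}\label{E:Moore}
\tpi^{\frac{q^r-1}{q-1}}h_r(\zz)
=\frac{\xi}{\det\bigl(e(z_i/\theta)^{q^{j-1}}\bigr)_{1\leq i,j\leq r}}.
\end{equation}
\end{example}

\subsection{Hecke operators on Drinfeld modular forms}
Let $\pp\in A$ be monic and irreducible. Let $B$ be the set of matrices obtained
from the $r\times r$ identity matrix by replacing its $\ell$-th column, for some
$1\leq\ell\leq r$, with
\begin{equation}\label{E:column}
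(b_1,\dots,b_{\ell-1},\pp,0,\dots,0)^{\tr},\qquad
b_i\in A,\quad\deg b_i<\deg\pp.
\end{equation}
These are the coset representatives of \cite[Prop.~3.3]{Bas23}. Each
$\beta\in B$ has determinant $\pp$ and last row $(0,\dots,0,d_\beta)$ with
$d_\beta\in\{1,\pp\}$, so that $j(\beta;\zz)=d_\beta$. \textit{The Hecke
operator} on forms of weight $k$ is defined by
\begin{equation}\label{E:Hecke}
T_{\pp,r}(f)(\zz):=\pp^k\sum_{\beta\in B}d_\beta^{-k}f(\beta\cdot\zz).
\end{equation}

\section{The function $\cH_r(\cdot,t)$}

In this section $\zz$ is fixed. Consider the row
\[
\cE:=\sum_{0\neq\ba\in A^r}\frac{\ba(t)}{\ba\zz}\in\TT^r,
\]
whose $j$-th twist has entries $\cE^{[i]}_{q^j}(\zz,t)$ for $1\leq i\leq r$. We
first multiply it by the twists of $\bs$.

\begin{lemma}\label{L:pairing}
We have $\cE\bs=1/(t-\theta)$, and $\cE\bs^{(k)}=0$ for $1\leq k\leq r-1$.
\end{lemma}

\begin{proof}
Let $0\leq k\leq r-1$. Twisting fixes $\ba(t)$, so \eqref{E:linear} gives
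$\cE\bs^{(k)}=\sum_{0\neq\lambda\in\Lambda}s_\lambda^{(k)}/\lambda$. Fix
$n\geq0$ and put $a:=\theta^{n+1}$. The map $\lambda\mapsto e(\lambda/a)$
identifies $\Lambda/a\Lambda$ with an $\FF_q$-subspace $V\subset\CC_\infty$ of
cardinality $q^{r(n+1)}$. By \eqref{E:recip}, the sum of $1/\lambda$ over the
class corresponding to $v\neq0$ is $1/(av)$. The coefficient of $t^n$ in
$\cE\bs^{(k)}$ is therefore
\[
\sum_{0\neq\lambda\in\Lambda}\frac{e(\lambda/a)^{q^k}}{\lambda}
=\frac{1}{a}\sum_{0\neq v\in V}v^{q^k-1}.
\]
For $k=0$ this is $-\theta^{-n-1}$, the coefficient of $t^n$ in $1/(t-\theta)$.
For $k\geq1$, note that the polynomial $Q(x):=\prod_{v\in V}(x-v)$ is additive
\cite[\S1.2]{Goss}, so $Q'$ is constant. Hence the expansion
\[
\frac{Q'(x)}{Q(x)}=\sum_{v\in V}\frac{1}{x-v}
=\sum_{i\geq1}\Bigl(\sum_{v\in V}v^{i-1}\Bigr)x^{-i}
\]
has no terms with $i<\#V$. Taking $i=q^k$ finishes the proof.
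\end{proof}

\begin{theorem}[{cf. \cite[\S3.2]{GU25}}]\label{T:H}
In $\TT$ we have
\[
\cH_r(\zz,t)=\tpi^{\frac{q^r-1}{q-1}}h_r(\zz)
\Bigl(\frac{s_{z_r}}{\omega}\Bigr)^{(r-1)}.
\]
\end{theorem}

\begin{proof}
Let $\cF$ be the matrix with columns $\bs,\bs^{(1)},\dots,\bs^{(r-1)}$, and let
$W:=\det\cF$. For a row $\bv\in\TT^r$, let $N_{\bv}$ be the matrix with rows
$\cE,\cE^{(1)},\dots,\cE^{(r-2)},\bv$. Twisting Lemma \ref{L:pairing} gives
$\cE^{(j)}\bs^{(j)}=1/(t-\theta^{q^j})$ and $\cE^{(j)}\bs^{(k)}=0$ for
$0\leq j<k\leq r-1$. So $N_{\bv}\cF$ is lower triangular, and
\[
\det(N_{\bv})\,W=\bv\bs^{(r-1)}/P_{r-1}.
\]
For $\bv=\cE^{(r-1)}$ the right side is $1/P_r$, so $W$ is a unit of $\TT$. For
$\bv=(0,\dots,0,1)$ we have $\det(N_{\bv})=\cH_r(\zz,t)$. With \eqref{E:omega},
this gives
\[
\cH_r(\zz,t)=U\cdot\Bigl(\frac{s_{z_r}}{\omega}\Bigr)^{(r-1)},\qquad
\text{where }U:=\frac{\omega}{W}\in\TT^\times.
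\]

It remains to compute $U$. By \eqref{E:diff},
\[
g_rW^{(1)}=\det\bigl(\bs^{(1)},\dots,\bs^{(r-1)},(t-\theta)\bs\bigr)
=(-1)^{r-1}(t-\theta)W.
\]
Thus $U^{(1)}=cU$ with $c=(-1)^{r-1}g_r\in\CC_\infty^\times$, and in particular
$U(0)^q=cU(0)$. So $U/U(0)$ and its inverse are fixed by twisting. Their
coefficients lie in $\FF_q$ and tend to zero, so both are polynomials, which
forces $U=U(0)=\xi/W(0)$. By \eqref{E:agf}, $W(0)$ is the determinant in
\eqref{E:Moore}. Hence $U=\tpi^{(q^r-1)/(q-1)}h_r(\zz)$.
\end{proof}

\begin{corollary}\label{C:values}
Theorem \ref{T:main}(i) holds.
\end{corollary}

\begin{proof}
By Theorem \ref{T:H}, Lemma \ref{L:ratio} and \eqref{E:twist}, the series
$\cH_r(\zz,t)$ is entire, and its value at
$\theta^{q^n}=(\theta^{q^m})^{q^{r-1}}$ is
\[
\tpi^{\frac{q^r-1}{q-1}}h_r(\zz)
\bigl(\tpi^{-q^m}D_m\alpha_m(\zz)\bigr)^{q^{r-1}}.
\]
This is the stated formula. By Examples \ref{Ex:alpha} and \ref{Ex:h}, it
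defines a cusp form of type $1$ and weight
$\frac{q^r-1}{q-1}+q^{r-1}(q^m-1)=w+q^n$. This form is non-zero because
$\alpha_m\neq0$ and, by \eqref{E:Moore}, $h_r$ vanishes nowhere.
\end{proof}

\section{Hecke operators and the function $\cH_r(\cdot,t)$}

We begin with the count on which part (ii) rests.

\begin{lemma}\label{L:count}
Given any $r-1$ vectors in $A^r$, the number of $\beta\in B$ such that
$A^r\beta$ contains all of them is congruent to $1$ modulo $q$.
\end{lemma}

\begin{proof}
If $\beta$ is given by \eqref{E:column}, then $A^r\beta$ is the kernel of the
linear form
\[
A^r\to A/\pp A,\qquad
(a_1,\dots,a_r)\mapsto a_\ell-b_1a_1-\dots-b_{\ell-1}a_{\ell-1}.
\]
Every non-zero form whose last non-zero coefficient is $1$ arises from exactly
one $\beta$. So $B$ is in bijection with the set of lines in the $r$-dimensional
$A/\pp A$-vector space $\Hom_A(A^r,A/\pp A)$. The forms vanishing on $r-1$ given
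vectors make up a subspace of some dimension $\delta\geq1$. It contains
$1+|\pp|+\dots+|\pp|^{\delta-1}$ lines, where $|\pp|=q^{\deg\pp}$.
\end{proof}

For a matrix $X$ over $A$ with $r$ columns and at least $r-1$ rows, let
$\mu(X)\in\FF_q[t]$ be its upper left $(r-1)\times(r-1)$ minor, with $\theta$
replaced by $t$. Since the last row of $\beta\in B$ is $(0,\dots,0,d_\beta)$,
the upper left block of $X\beta$ is the product of those of $X$ and $\beta$.
Thus
\begin{equation}\label{E:minor}
\mu(X\beta)=\mu(X)\mu(\beta),\qquad\mu(\beta)=(\pp/d_\beta)(t).
\end{equation}

\begin{theorem}\label{T:Hecke}
For every $\zz\in\Omega^r$ we have, in $\TT$,
\[
\sum_{\beta\in B}\mu(\beta)\,d_\beta^{-w}\,\cH_r(\beta\cdot\zz,t)=\cH_r(\zz,t).
\]
\end{theorem}

\begin{proof}
Let $\cX$ be the set of $(r-1)\times r$ matrices $X$ over $A$ whose rows
$X_0,\dots,X_{r-2}$ are all non-zero. A determinant is linear in each row, so
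\begin{equation}\label{E:expand}
\cH_r(\zz,t)=\sum_{X\in\cX}[X,\zz],\qquad\text{where }
[X,\zz]:=\frac{\mu(X)}{(X_0\zz)(X_1\zz)^q\cdots(X_{r-2}\zz)^{q^{r-2}}}.
\end{equation}
The denominator is homogeneous of degree $w$ in $\zz$, and
$\beta\cdot\zz=\beta\zz/d_\beta$. So \eqref{E:minor} gives
\[
\mu(\beta)\,d_\beta^{-w}\,[X,\beta\cdot\zz]=[X\beta,\zz].
\]
The map $X\mapsto X\beta$ is a bijection from $\cX$ onto the set of $Y\in\cX$
whose rows lie in $A^r\beta$. The left side of the asserted identity is
therefore
\[
\sum_{Y\in\cX}\#\{\beta\in B\mid Y_0,\dots,Y_{r-2}\in A^r\beta\}\cdot[Y,\zz].
\]
By Lemma \ref{L:count}, each multiplicity equals $1$ in $\CC_\infty$, and we
recover \eqref{E:expand}.
\end{proof}

\begin{corollary}\label{C:Hecke}
Theorem \ref{T:main}(ii) holds.
\end{corollary}

\begin{proof}
By Corollary \ref{C:values}, Theorem \ref{T:Hecke} is an identity among finitely
many entire power series, so it can be evaluated at $t=\theta^{q^n}$. There
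$\mu(\beta)$ takes the value $(\pp/d_\beta)^{q^n}$. Writing $k=w+q^n$ for the
weight of $f_n$, we get
\[
\pp^{q^n}\sum_{\beta\in B}d_\beta^{-k}f_n(\beta\cdot\zz)=f_n(\zz).
\]
Multiplying by $\pp^w$ and comparing with \eqref{E:Hecke} gives
$T_{\pp,r}(f_n)=\pp^wf_n$.
\end{proof}

\end{document}
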